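# Exact Separation of Spin and Charge in a Fully Symmetric Mott Insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we prove that spin and charge can separate in a Mott insulator with one orbital per site and no broken symmetry. On the square lattice, and on the hypercubic lattice in every dimension $d\ge2$, we construct a finite-range electron Hamiltonian that is invariant under spin rotations, time reversal and the full space group. Below a chosen energy its entire spectrum consists of neutral spin-1/2 spinons and spinless holons and doublons, with energies independent of their positions. With one electron on every site it reduces to an SU(2) invariant spin-1/2 model. This model has a gap, $2^d$ locally indistinguishable ground states on tori of even volume, and a unique zero-energy state on the infinite lattice. The gap survives all weak short-range spin interactions, and the spinons stay deconfined under those that respect spin rotations. The interaction range is finite but very large, so the result is an existence theorem.

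## I. Introduction

Anderson proposed that an electron injected into a spin liquid can fall apart into one excitation carrying its spin and another carrying its charge [1]. The proposal is sharpest for one spin-1/2 per unit cell. A unique gapped ground state on the torus is then forbidden [2], so a gapped phase that breaks no symmetry cannot be an ordinary paramagnet. The no-go theorems do not say whether such a phase exists.

Wen, and Read and Sachdev, found candidate states with a ${\cal Z}_2$ gauge structure [3]. Mudry and Fradkin [4] studied Wen's state on the square lattice and gave sufficient conditions for its spinons to survive the gauge fluctuations. Their conditions involve two effective couplings that they left undetermined. They therefore established that deconfinement is possible, without exhibiting a Hamiltonian for which it occurs.

Much has been learned since. Deconfined ${\cal Z}_2$ phases occur in solvable gauge models [5] and in quantum dimer models [6]. Xu has recently proved the gap, the stability and the anyon content of the triangular lattice dimer liquid [7]. In these models the dimer configurations are orthogonal by definition, which true valence bond states are not. Fractionalized models with extra degrees of freedom in the unit cell are also known [8].

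For SU(2) invariant spin-1/2 systems, the closest results are of three kinds.

- Raman, Moessner and Sondhi realize dimer models on heavily decorated lattices, through an expansion in the valence bond overlaps [9].
- Nearest-neighbor resonating valence bond (RVB) states have local parent Hamiltonians [10], whose ground space is known on the kagome lattice [11]. These works do not prove a gap.
- Kitaev's honeycomb model has solvable SU(2) invariant versions [12], which have an even number of spins per cell.

To our knowledge, a gapped symmetric liquid with deconfined spinons has not been established for any finite-range SU(2) invariant model with a single spin-1/2 per cell. The purpose of this paper is to establish it in the setting of Ref. [4], with every symmetry kept, and to obtain the charged excitations as well.

The obstacle is that a single spin-1/2 has no room for a gauge field, while grouping spins into fixed clusters breaks translations. We let the clusters fluctuate. Each cluster contains a small ferromagnetic block, screened to a singlet, which can be located without error. Different cluster arrangements are then exactly orthogonal, and the gauge field lives on the graph of neighboring clusters.

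Several ingredients are borrowed. Projectors on maximal spin are Klein's device [13]. The relation between resonating states and Markov chains is due to Rokhsar and Kivelson and to Henley [14]. Writing a low-entropy configuration next to recognizable markers is the idea of Krieger's embedding theorem [15]. The coupling method of Appendix B is standard [16], and we use the stability theory of Refs. [17,18].

Section II fixes the notation, and Sec. III states the result. The trial states are built in Sec. IV. The Hamiltonian is defined and solved in Sec. V and perturbed in Sec. VI. Section VII treats one dimension, and Sec. VIII concludes.

## II. Spinons, holons and singlet bonds

We work on $\mathbb Z^d$, $d\ge2$, or on a torus $\Lambda$ with sides $L_1,\dots,L_d$. Distances are taken in the maximum norm, and $b(x,n)$ is the cube of radius $n$ about $x$. A *box* is a product of intervals. A *region* is a product of intervals and full circles of the torus. We write $A^{+n}$ for the $n$-neighborhood of $A$ and $A^{-n}=\{x:b(x,n)\subset A\}$. The point group ${\cal P}$ has order $p=2^dd!$.

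Each site has four states $\alpha\in\{\uparrow,\downarrow,0,2\}$. Relative to half-filling they have the quantum numbers of a spinon ($\uparrow,\downarrow$), a holon ($0$) and a doublon ($2$). The subspace with all $n_x=1$ is a spin-1/2 system.

A singlet bond is created by

$$\eta^\dagger_{xy}=\tfrac1{\sqrt2}\big(c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}-c^\dagger_{x\downarrow}c^\dagger_{y\uparrow}\big)=\eta^\dagger_{yx}. \tag{2.1}$$

These operators commute with each other and are invariant under spin rotations and time reversal. Lattice symmetries permute them *without signs*. A *piece* is a normalized real combination of products of bonds that puts one electron on each site of a finite set. Projectors on pieces with disjoint supports commute. A *domino* is a bond between nearest neighbors.

Set $\rho=100^d$ and call $b(x,\rho)$ the *block* at $x$. Let $P_x$ project on the largest possible total spin of this block. Every pair of spins is a triplet in the range of $P_x$. Hence *$P_x$ annihilates any state with a domino inside the block* [13].

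## III. Spin liquid, deconfinement and the main result

We say that a state $\omega$ of the infinite lattice has *gap* $g$ if

$$\omega(O^\dagger[H,O])\ge g\,\omega(O^\dagger O)\quad\text{for all local $O$ with }\omega(O)=0. \tag{3.1}$$

**Theorem.** *For each $d\ge2$ there are lengths $r$ and $\ell$ with the following property. Given $\Delta,\epsilon,U>0$, there is a Hamiltonian $H=\sum_xh_x$, with $h_x\ge0$ supported in $b(x,3\ell)$, that is invariant under spin rotations, time reversal and the space group. It conserves the electron number and $\sum_x(n_x-1)^2$, so it restricts to a spin-1/2 model. Statements (a) and (b) hold on every torus with all $L_i\ge100\ell$.*

*(a) Call $Z\subset\Lambda$ admissible if its points are more than $4r$ apart and $|Z|\equiv|\Lambda|$ mod 2. For every admissible $Z$, each of $2^d$ sectors $\kappa$, and every $\alpha\in\{\uparrow,\downarrow,0,2\}^Z$, there is an eigenstate $|Z,\kappa,\alpha\rangle$ of energy*

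$$E=\epsilon\,|Z|+U\,\#\{z\in Z:\alpha_z\in\{0,2\}\}. \tag{3.2}$$

*These states are orthonormal. The total spin and the charge relative to half-filling act on the labels $\alpha$ alone. On the orthogonal complement of these states, $H\ge\Delta$.*

*(b) Let $O$ be supported in a cube $S$ of side at most $\frac12\min L_i$. There is a number $\omega_\Lambda(O)$ such that, whenever $Z$ and $Z'$ avoid $S^{+2\ell}$,*

$$\langle Z,\kappa,\alpha|O|Z',\kappa',\alpha'\rangle=\omega_\Lambda(O)\,\delta_{ZZ'}\delta_{\kappa\kappa'}\delta_{\alpha\alpha'}. \tag{3.3}$$

*(c) On $\mathbb Z^d$ the spin model has exactly one zero-energy state $\omega$. It has all the symmetries above, exponentially decaying correlations, and gap $\min(\Delta,2\epsilon)$.*

*(d) Let $V=\sum_{x,n}\Phi(x,n)$ be a spin interaction with $\Phi(x,n)$ supported in $b(x,n)$ and $\|\Phi(x,n)\|\le e^{-an}$, $a>0$. For small $|\lambda|$, $H+\lambda V$ has a gapped ground state $\omega\circ\beta$, where $\beta$ is a quasi-local automorphism. Suppose also that each $\Phi(x,n)$ is SU(2) invariant. Then for every finite $Z$ with points more than $4r$ apart there is a multiplet of states with a spin 1/2 at each point of $Z$. These states approach the ground state far from $Z$, and their excitation energy is at most $C|Z|$, with $C$ independent of $Z$.*

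To see what this means, take $\Delta>2\epsilon+U$ and $|\Lambda|$ even. There are $2^d$ singlet ground states. If one electron is removed, the lowest states contain one holon and one spinon, and their energy is $2\epsilon+U$ *at every separation beyond $4r$*. By (b), nothing between the two particles differs from the ground state. If $|\Lambda|$ is odd, the ground states of the spin model contain a single spinon.

## IV. An RVB Ansatz on a fluctuating graph

Let $r$ be a multiple of 4, sufficiently large in terms of $d$, and put

$$n_1=d(40r+1)^d,\quad m=16r(r+1)^{10},\quad q=8m^2n_1^2,\quad \ell=2qr. \tag{4.1}$$

All regions below have sides of at least $100r$ sites.

### A. The classical variables

A *line* is a lattice line parallel to an axis. Each pair consisting of a line and a site on it is either empty or carries a *seed*. A seed has a *rank* in $\{1,\dots,q\}$ and a *frame* in ${\cal P}$. Some seeds are *nodes*. Two nodes at distance at most $9r$ are joined by a *link* $e$, which carries a bit $a_e$. Finally, a set $Z$ of sites are *defects*. We impose the following rules.

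- **R1.** Seeds of one line are at least $r$ apart. Any $2r$ consecutive sites of a line include a seed of that line.
- **R2.** Distinct seeds at distance at most $20r$ have distinct ranks.
- **R3.** Nodes are more than $r$ apart. A seed is a node unless a node of lower rank lies within distance $r$.
- **R4.** Defects are more than $4r$ apart.

R3 determines the nodes from the seeds, in order of increasing rank. A chain of decreasing ranks has fewer than $q$ steps. Hence *a change of seeds affects the nodes only within distance $qr=\ell/2$.* By R1 and R3, *every cube $b(x,2r)$ contains a node.* A node has fewer than $18^d$ links.

The *owner* of a site is the node within distance $r/2$ if there is one, and otherwise the node of lowest rank within distance $2r$. The sites owned by $u$ form its *cell* $C_u$, which contains at most one defect. The last rule is a Gauss law.

- **R5.** At every node, $\sum_{e\ni u}a_e\equiv|C_u\setminus Z|$ mod 2.

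Thus each defect carries a unit of ${\cal Z}_2$ gauge charge.

A *pattern* $\tau$ on a region $A$ is an assignment of these variables in $A$ that obeys every rule fitting inside $A$. In particular, the second half of R3 is imposed in $A^{-r}$, and R5 in $A^{-9r}$. The set of patterns is $\Omega(A)$. A lattice symmetry acts on patterns by moving all variables and multiplying the frames by its linear part.

Two patterns *agree outside* $Y$ if they coincide at all sites outside $Y$ and on all links with an end outside $Y$.

### B. The electron state of a pattern

A node $u$ with frame $f$ defines the isometry $g_u(x)=u+fx$. Its *word* is the part of the pattern in $b(u,50r)$, pulled back by $g_u$. Let ${\cal W}$ be the set of all assignments on $b(0,50r)$ that respect the minimal distances in R1, R3 and R4. Such an assignment has $O(r^{d-1})$ seeds and $O(1)$ nodes, links and defects. Since $q$ is polynomial in $r$,

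$$\log|{\cal W}|=O(r^{d-1}\log r). \tag{4.2}$$

Call *pins* the points of $(4\rho\mathbb Z)^d$ with $0<x_1<\dots<x_d\le r/4$. Their number is of order $r^d$, and their images under different elements of ${\cal P}$ are disjoint. For large $r$ we can therefore fix a *register* in $b(0,r/4)$ made of the following disjoint parts.

1. The *core* $b(0,\rho)$, with one partner pin $y'$ for each core site $y$.
2. A *guard* pair for each nonzero $v\in\{-1,0,1\}^d$. One of its sites is $(\rho+1)v$. The other is $(\rho+1)v+e_j$, where $j$ is the first index with $v_j=0$, or $(\rho+1)v-v_1e_1$ if there is no such index.
3. Pins called *ports*, numbered $0,1,\dots,18^d$.
4. The *memory* $\bigcup_{f\in{\cal P}}fM$, where $M$ is a set of $4n$ pins with $2^n>|{\cal W}|$. This fits by Eq. (4.2).

Four spins have two orthogonal singlets, so $M$ carries orthonormal pieces $\chi_0$ and $\chi_w$, $w\in{\cal W}$. Define

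$$\phi_{\rm core}\propto P_0\prod_{y\in b(0,\rho)}\eta^\dagger_{yy'}|0\rangle,\qquad \phi_w=\chi_w\prod_{f\ne1}f(\chi_0). \tag{4.3}$$

The first state is nonzero because the core is maximally entangled with its partners before the projection. The states $f(\phi_w)$ all live on the same sites. They are orthonormal as $(f,w)$ varies, because $f(\phi_w)$ differs from the blank $\chi_0$ only on the copy $fM$.

To each node $u$ we attach the following pieces, with the register placed by $g_u$.

- The core state, a domino on each guard pair, and the memory state $g_u(\phi_w)$, where $w$ is the word of $u$.
- A bond for each link $e=uv$ with $a_e=1$, shared with $v$. If $v$ is the $i$th neighbor of $u$ in order of rank and $u$ is the $j$th neighbor of $v$, the bond joins port $i$ of $u$ to port $j$ of $v$.
- All dominoes $g_u\{x,x+e_1\}$, $x_1$ even, that lie in $C_u$ and avoid the register.
- Bonds joining the remaining sites of $C_u$ in consecutive pairs, in the lexicographic order of $g_u^{-1}x$. If $C_u$ contains a defect, port 0 is left out of this pairing and is called the *free site* of that defect.

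By R5 the last step pairs an even number of sites. On the torus, the pieces and free sites cover every site exactly once. Apart from the memory, the pieces of $u$ depend only on the pattern in $b(u,18r)$. All of them lie in $b(u,10r)$. The construction commutes with lattice symmetries.

**Lemma 1.** *If $x\in A^{-35r}$ is not the position of a node, the block at $x$ contains a domino.*

*Proof.* Suppose the block meets the core of a node $u$. Then $0<|g_u^{-1}x|\le2\rho$, and the block contains the guard pair with $v=\operatorname{sgn}(g_u^{-1}x)$.

Suppose it meets no core. Ownership in the block is decided by at most $5^d$ nodes, each through two cubes. So the owner can change only across $4d\,5^d$ coordinate hyperplanes. The block also contains at most $1+2\cdot3^d$ register sites. Along its diagonal there are $\lfloor(2\rho+1)/3\rfloor$ cubes of side 3 with disjoint projections on every axis. Each hyperplane or register site spoils at most one of them. One cube is left, which lies in a single cell and avoids the register. It contains a domino. ∎

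### C. Orthogonality and gluing

For $\tau\in\Omega(A)$, let $\Pi_\tau$ be the product of the projectors on all pieces attached to nodes in $A^{-30r}$. If $b(u,50r)\not\subset A$, the word of $u$ is only partly specified. We then project on the span of $g_u(\phi_w)$ over all $w\in{\cal W}$ compatible with $\tau$. The projector $\Pi_\tau$ is nonzero and supported in $A$, and

$$\Pi_\tau\le\Pi_{\tau|R}\quad\text{for every region }R\subset A. \tag{4.4}$$

**Lemma 2.** *If $\tau\ne\tau'$ in $\Omega(A)$, then $\Pi_\tau\Pi_{\tau'}=0$.*

*Proof.* Let $x\in A^{-35r}$. If $x$ is a node then $P_x\Pi_\tau=\Pi_\tau$. Otherwise $P_x\Pi_\tau=0$ by Lemma 1. We may thus assume that $\tau$ and $\tau'$ have the same node positions in $A^{-35r}$. Every site or link of $A$ lies in $b(u,50r)$ for one of these nodes. At some $u$, therefore, the frames differ or the words are incompatible, and the memory projectors are orthogonal. ∎

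Hence $Q_A=\sum_{\tau\in\Omega(A)}\Pi_\tau$ is a projector. From now on $B$ denotes a cube of radius $3\ell$, and $B_x=b(x,3\ell)$. We call $A$ *large* if it is the torus or a box whose sides exceed $6\ell$.

**Lemma 3.** *For large $A$, $\;1-Q_A\le\sum_{B\subset A}(1-Q_B)$.*

*Proof.* Let a region $R$ be cut along one direction into regions $R_1$ and $R_2$ that overlap in a slab of thickness $6\ell$. If that direction is a circle, there are two such slabs. Take $\tau_i\in\Omega(R_i)$.

If $\tau_1$ and $\tau_2$ differ on the overlap, then $\Pi_{\tau_1}\Pi_{\tau_2}=0$ by Eq. (4.4) and Lemma 2. Otherwise they join into a pattern $\tau$ on $R$, since every rule fits in $R_1$ or $R_2$. In that case $\Pi_{\tau_1}\Pi_{\tau_2}=\Pi_\tau$, for two reasons. First, $R^{-30r}=R_1^{-30r}\cup R_2^{-30r}$. Second, a node lying in only one $R_i^{-30r}$ has $b(u,50r)\cap R\subset R_i$, while for a node lying in both the two memory conditions combine.

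Thus $Q_{R_1}Q_{R_2}=Q_R$. The two projectors then commute, and $1-Q_R\le(1-Q_{R_1})+(1-Q_{R_2})$. Now bisect the set of centers of the cubes $B\subset A$ repeatedly, until single centers remain. ∎

## V. The Hamiltonian and its spectrum

### A. Resonance classes

Let $\Gamma(Y)$ be the graph of the nodes in $Y$ and the links between them. Chains and cycles are taken mod 2. Let $\iota$ replace a pair of nearby sites by a shortest lattice path joining them. The *winding* of a cycle of links is the homology class of its image under $\iota$. Appendix A proves the following.

**Lemma 4.** *For a region $R$, the graph $\Gamma(R)$ is connected and has a cycle winding along each circle factor of $R$. If $R$ is a box or the torus, every non-winding cycle is a sum of cycles of $\Gamma(R)$ of diameter at most $17r$.*

On a large box $A$, two patterns belong to the same *class* if they have the same defects, have the same seeds outside $A^{-2\ell}$, and agree outside $A^{-\ell}$.

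On the torus, consider the chain

$$c(\tau)=\sum_{x\notin Z}\iota(x,\text{owner of }x)+\sum_ea_e\,\iota(e). \tag{5.1}$$

By R5 its boundary is $\Lambda\setminus Z$. Two patterns belong to the same class if they have the same defects and the cycle $c(\tau)+c(\tau')$ does not wind.

In both cases, replacing $\tau|B$ by a pattern in the same class on $B$ gives a pattern in the same class on $A$. We call this a *$B$-move*.

Give each class ${\cal K}$ the probability law

$$\mu_{\cal K}(\tau)\propto(pq)^{-\#\text{seeds}}\;2^{\#\text{nodes}-\#\text{links}}. \tag{5.2}$$

**Lemma 5.** *Under $\mu_{\cal K}$ the seeds have the law $\nu_{\cal K}\propto(pq)^{-\#\text{seeds}}$, on all configurations that obey R1 and R2 and take the prescribed values outside $A^{-2\ell}$. Given the seeds, the link bits are uniform on one orbit of the group of non-winding cycles of $\Gamma(A^{-\ell})$.*

*Proof.* Start from $\tau\in{\cal K}$ and alter the seeds in $A^{-2\ell}$, subject to R1 and R2. The nodes change only within $\ell/2$ of that set. So the links with an end outside $A^{-\ell}$ are unaffected, as is the union of the cells of the nodes in $A^{-\ell}$.

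R5 at these nodes is a linear system for the bits of the connected graph $\Gamma(A^{-\ell})$. It is solvable exactly when its right-hand sides have an even sum, and that sum has not changed. With $N_v$ vertices and $N_e$ edges there are $2^{N_e-N_v+1}$ solutions, which differ by cycles. On the torus, Lemma 4 divides them equally among $2^d$ classes. The power of 2 in Eq. (5.2) cancels this multiplicity up to a constant. ∎

On the torus the solvability condition is $|Z|\equiv|\Lambda|$ mod 2. R1 and R2 can be satisfied, because every integer $\ge r$ is a sum of integers in $[r,2r]$, and $q>n_1$. Hence *the classes on the torus are the pairs $(Z,\kappa)$ of the Theorem, and they all have the same seed law.*

### B. The Hamiltonian and its symmetries

Call a node *inner* if it lies in $A^{-\ell/2}$. Let $|\tau,\alpha\rangle$ be the product of the pieces of the inner nodes, with their free sites put in the states $\alpha$. The operators on the free sites are written in a fixed order of the defects.

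The patterns of one class differ only in $A^{-\ell}$. These states therefore occupy the same set of sites, and the remaining factors of $\Pi_\tau$ form a common projector $\Pi^{\rm out}_{\cal K}$:

$$\Pi_\tau=\sum_\alpha|\tau,\alpha\rangle\langle\tau,\alpha|\;\Pi^{\rm out}_{\cal K}. \tag{5.3}$$

By Lemma 2 the $|\tau,\alpha\rangle$ of a class are orthonormal. On the torus $\Pi^{\rm out}_{\cal K}=1$. Define

$$|{\cal K},\alpha\rangle=\sum_{\tau\in{\cal K}}\sqrt{\mu_{\cal K}(\tau)}\,|\tau,\alpha\rangle,\qquad G_{\cal K}=\sum_\alpha|{\cal K},\alpha\rangle\langle{\cal K},\alpha|\,\Pi^{\rm out}_{\cal K},\qquad G_A=\sum_{\cal K}G_{\cal K}. \tag{5.4}$$

Then $G_A$ is a projector and $G_A\le Q_A$.

Let $D_x$ be the sum of $\Pi_\tau$ over the patterns on $b(x,\ell)$ that have a defect at $x$. On the range of $\Pi_\tau$ for any larger pattern, $D_x$ equals 1 if $x\in Z$ and 0 otherwise. The Hamiltonian is

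$$h_x=\frac\Delta\gamma\,(1-G_{B_x})+\epsilon D_x+U(n_x-1)^2,\qquad\gamma=\frac1{2d(2\ell+1)^d}. \tag{5.5}$$

A lattice symmetry maps classes to classes and pieces to pieces, and it preserves the weights. The only sign comes from reordering the defects. It is common to a class and cancels in $G_{\cal K}$. Spin rotations and time reversal fix every piece, and they act on the labels $\alpha$, which are summed over.

All pieces are singly occupied, so the electron number and $\sum_x(n_x-1)^2$ are conserved term by term. On the singly occupied subspace, $h_x$ is an SU(2) invariant operator on the spins in $B_x$. It is thus a polynomial in the exchanges $\vec S_y\cdot\vec S_z$.

### C. The gap

**Lemma 6.** *For large $A$, the operator $\sum_{B\subset A}(1-G_B)$ vanishes on the range of $G_A$ and is at least $\gamma$ on its orthogonal complement.*

*Proof.* A $B$-move changes only pieces and free sites attached to inner nodes of $B$. By Eqs. (4.4), (5.3) and (5.4), $G_B$ therefore preserves the range of $Q_A$. It does not affect ${\cal K}$, $\alpha$ or the outer factor. On vectors $\sum_\tau F(\tau)\sqrt{\mu_{\cal K}(\tau)}\,|\tau,\alpha\rangle$ it acts as $F\mapsto E_BF$, where $E_B$ is the conditional average over $B$-moves.

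Outside the range of $Q_A$, the sum is at least 1, by $G_B\le Q_B$ and Lemma 3. It remains to show that $\sum_B(1-E_B)\ge\gamma$ on functions of zero mean in $L^2(\mu_{\cal K})$.

By Lemma 5 applied to $B$, $E_B$ maps functions of the seeds to functions of the seeds. It acts on them by resampling $B^{-2\ell}$ under $\nu_{\cal K}$. Since $E_B$ is self-adjoint, we may treat this subspace and its complement separately. On the functions of the seeds, the bound is Eq. (B4).

For the complement, let $E'_B$ be the average over the cycles of $\Gamma(B^{-\ell})$ at fixed seeds. These projectors commute, and $E_B\le E'_B$. Every cycle of $\Gamma(A^{-\ell})$ of diameter at most $17r$ lies in some $B^{-\ell}$. By Lemmas 4 and 5, $\prod_BE'_B$ is then the projector on the functions of the seeds. So on the complement

$$\sum_B(1-E_B)\ge\sum_B(1-E'_B)\ge1-\prod_BE'_B=1.\qquad∎$$

On the torus the states $|Z,\kappa,\alpha\rangle=|{\cal K},\alpha\rangle$ span the range of $G_\Lambda$. On them, $\sum_xD_x=|Z|$, and $\sum_x(n_x-1)^2$ counts the charged free sites. The last two terms of Eq. (5.5) are nonnegative, so $H\ge\Delta$ on the complement. This proves part (a).

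### D. Local observables

Let $O$ be supported in a cube $S$. Either $A$ is a box with $S^{+2\ell}\subset A^{-3\ell}$, or $A$ is the torus and $S$ is as in part (b). We consider only classes with no defect in $S^{+2\ell}$.

**Lemma 7.** *There is a function $\bar F$ of the seeds in $S^{+2\ell}$, independent of $A$ and of the class, such that $|\bar F|\le\|O\|$ and*

$$G_{\cal K}\,O\,G_{{\cal K}'}=\delta_{{\cal K}{\cal K}'}\,\nu_{\cal K}(\bar F)\,G_{\cal K}. \tag{5.6}$$

*Proof.* If $\tau$ and $\tau'$ do not agree outside $S^{+\ell/2}$, they differ on a cube $R$ of side $100r$ disjoint from $S$. Since $\Pi_{\tau|R}$ commutes with $O$, Eq. (4.4) and Lemma 2 give $\Pi_\tau O\Pi_{\tau'}=0$.

Group together the patterns that do agree outside $S^{+\ell/2}$. Each group lies in one class, and $O$ does not connect different groups. The normalized weighted sum over a group is a product of two factors. One lives on a set containing $S$ and depends only on the pattern in $Y=S^{+\ell}$. The other consists of the remaining pieces and free sites. The expectation of $O$ in the first factor is a function $F$ of the pattern in $Y$, with $|F|\le\|O\|$. This gives Eq. (5.6) with $\mu_{\cal K}(F)$ in place of $\nu_{\cal K}(\bar F)$.

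We now average over the link bits at fixed seeds. Because $d\ge2$, the set $A^{-\ell}\setminus Y$ is a connected union of overlapping thick slabs. By Lemma 4 its graph is connected, and on the torus it contains cycles of every winding.

Assign bits to the links with an end in $Y$, subject to R5 at the nodes in $Y$. Summing these constraints shows that the remaining system, on $\Gamma(A^{-\ell}\setminus Y)$, satisfies its parity condition. Every such assignment thus has the same number of completions in ${\cal K}$. The conditional average $\bar F$ of $F$ therefore depends only on the seeds and nodes within $9r$ of $Y$. These are determined by the seeds in $S^{+2\ell}$. ∎

On the torus $\nu_{\cal K}$ does not depend on ${\cal K}$, and part (b) follows.

Next consider the spin model on $A=b(x,n)$, with $H_A=\sum_{B_y\subset A}h_y$. By Lemma 6,

$$\operatorname{spec}H_A\subset\{0\}\cup[\min(\Delta,\epsilon),\infty). \tag{5.7}$$

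The projector $G^0_A$ on its kernel is the sum of the $G_{\cal K}$ with no defect in $A^{-3\ell}$, restricted to single occupancy.

By Eq. (B5), the numbers $\nu_{\cal K}(\bar F)$ differ by an amount exponentially small in the distance from $S$ to the boundary. For any much larger torus, $\omega_\Lambda(O)$ is an average of these numbers. It thus converges to a limit $\omega(O)$ as the torus grows. For $O$ supported in $b(x,j)$ we obtain

$$\|G_A^0\,O\,G_A^0-\omega(O)G_A^0\|\le C\|O\|(1+j)^d\,e^{-(n-j)/\xi}. \tag{5.8}$$

Here $C$ and $\xi$ depend only on $d$. The case $n-j<5\ell$ is covered by enlarging $C$.

Every zero-energy state gives $G^0_A$ the value 1, so by Eq. (5.8) it equals $\omega$. Uniqueness implies invariance under all symmetries of the interaction. If $O'$ is supported outside $A$, then $\omega(OO')=\omega(G^0_AOG^0_AO')$, and Eq. (5.8) gives exponential clustering.

Finally, on a torus of even volume, part (b) shows that $O-\omega_\Lambda(O)$ maps a ground state to a vector orthogonal to all ground states. By part (a) its energy is at least $\min(\Delta,2\epsilon)$. Letting the torus grow gives Eq. (3.1). This proves part (c).

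## VI. Perturbations

### A. Mobile spinons and holons

The particles of part (a) do not move, but they can be given independent dispersions without losing solvability.

Let $y$ be a neighbor of $x$. Let ${\cal K}$ be a class on $B_x$ with a defect at $x$ that can move to $y$ without violating R4. The move does not change the parity condition in Lemma 5. So there is a class ${\cal K}'$ with the moved defect and the same outer data, and it has the same total weight. Define

$$T_{yx}=\sum_{{\cal K},\alpha}t(\alpha_x)\,|{\cal K}',\alpha\rangle\langle{\cal K},\alpha|\,\Pi^{\rm out}_{\cal K},\qquad H_t=-\tfrac12\sum_{x,y}\big(T_{yx}+T_{yx}^\dagger\big). \tag{6.1}$$

The moved defect keeps its label and its place in the ordering. The real amplitude $t(\alpha_x)$ is $t_s$ for a spinon and $t_c$ otherwise. All symmetries are preserved.

Let $t=\max(|t_s|,|t_c|)$. Since $T_{yx}=D_yT_{yx}D_x$, we have $H_t\ge-2dt\sum_xD_x$.

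Now decompose $|Z,\kappa,\alpha\rangle$ into its sums over $B_x$-moves. The equality of weights shows that $T_{yx}$ maps it to $t(\alpha_x)$ times the state with the defect moved, whenever the move is allowed. The new sector is obtained by adding the edge $xy$ to the chain (5.1). The adjoint acts in the same way. So the range of $G_\Lambda$ is invariant, and for $2dt<\epsilon$ we still have $H+H_t\ge\Delta$ on its complement.

For one defect on a torus of odd volume, the pairs (position, sector) form the covering torus with sides $2L_i$. The exact one-particle bands are thus

$$E_s(k)=\epsilon-2t_s\sum_i\cos k_i,\qquad E_c(k)=\epsilon+U-2t_c\sum_i\cos k_i,\qquad k_i\in\frac{\pi}{L_i}\mathbb Z. \tag{6.2}$$

*Spin and charge propagate with independent velocities.* The halved momentum spacing shows that both see a ${\cal Z}_2$ flux through each handle of the torus.

### B. Stability

We use the following case of the bulk gap theorem of Nachtergaele, Sims and Young [18, Secs. 2.2 and 3]. Take a bounded, finite-range, frustration-free spin interaction on $\mathbb Z^d$ with a zero-energy state $\omega$ of gap $g_0$. Assume the bounds (5.7) and (5.8) for its cubes. Then for $V$ as in part (d), any $g<g_0$ and all sufficiently small $|\lambda|$, the state $\omega\circ\beta$ is a ground state of $H+\lambda V$ with gap $g$.

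Here $\beta$ is the spectral flow automorphism. It spreads local operators with tails that decay faster than any power. It is built from $V$ and the perturbed dynamics, so it commutes with spin rotations when the $\Phi(x,n)$ do.

The hypotheses were verified in Sec. V D, which proves the first half of (d).

For the second half, fix $Z$ and take growing tori of the appropriate parity. Along a subsequence, the matrices $\langle Z,\kappa,\alpha|O|Z,\kappa,\alpha'\rangle$ with $\alpha,\alpha'\in\{\uparrow,\downarrow\}^Z$ converge for every local $O$. The limit ${\cal M}$ is a positive, unital, SU(2) covariant map into the operators on $|Z|$ spins 1/2. So is ${\cal M}\circ\beta$, and it defines the required multiplet.

For $z\in Z$, let $\vec\Sigma_z=\sum_\tau\Pi_\tau\vec S_{y(\tau)}$. The sum runs over patterns on $B_z$ with a defect at $z$, and $y(\tau)$ is the free site of that defect. Then ${\cal M}\circ\beta$ maps the quasi-local operator $\beta^{-1}(\vec\Sigma_z)$ to the spin operator of the label $\alpha_z$. Each spin 1/2 is thus localized at its defect.

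By part (b), ${\cal M}(O)=\omega(O)$ for $O$ supported in a cube farther than $2\ell$ from $Z$. The multiplet therefore approaches $\omega\circ\beta$ far from $Z$. Apply this to the energy density $\tilde h_x=h_x+\lambda\sum_n\Phi(x,n)$. Truncating $\beta(\tilde h_x)$ to the largest such cube about $x$ gives

$$\|{\cal M}(\beta(\tilde h_x))-\omega(\beta(\tilde h_x))\|\le C'\,[1+\operatorname{dist}(x,Z)]^{-d-1}. \tag{6.3}$$

The sum over $x$ is at most $C|Z|$. This completes the proof of the Theorem. ∎

## VII. The one dimensional case

The condition $d\ge2$ cannot be removed. Consider a finite-range, translation invariant spin-$S$ chain with U(1) symmetry. A translation invariant state can satisfy Eq. (3.1) with $g>0$ only if $\omega(S^3_x)+S$ is an integer [19]. For an SU(2) invariant state with $S=1/2$ this number is $1/2$. So part (c) is false for every chain.

The construction shows the reason. Lemma 7 needs the exterior of a cube to be connected, so that gauge flux can be routed around it. On a ring, the Gauss law fixes the flux through any point once the sector is given. The sector is then a local observable, as in a dimerized chain.

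## VIII. Conclusion

We have constructed finite-range Hamiltonians for which the separation of spin and charge considered in Ref. [4] is a theorem. They have one orbital per site and keep spin rotations, time reversal and the space group. The low-energy spectrum is known exactly, and the spin liquid is stable. For one spin-1/2 per site of $\mathbb Z^d$, a gapped state with all these symmetries thus exists if and only if $d\ge2$.

The result has two limits. The range $3\ell$ is astronomically large and the terms couple many spins, so nothing follows for the $J_1$–$J_2$ Heisenberg model. We have also not classified all superselection sectors, as Ref. [7] does for dimers. Whether two-spin exchange can produce this phase on the square lattice remains open.

## Appendix A: Cycles of the node graph

We prove Lemma 4. Every site $x\in R$ lies in a cube of radius $2r$ contained in $R$. So we can choose a node $\pi(x)\in R$ within $4r$ of $x$, with $\pi(u)=u$ for nodes.

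Adjacent sites have images at most $8r+1$ apart. Thus $\pi$ maps lattice paths in $R$ to walks in $\Gamma(R)$, which proves connectedness. It maps a straight closed line to a cycle of the same winding, since it moves points by at most $4r$.

For a cycle $c$ write

$$c=\sum_{e\in c}(e+\pi\iota e)+\pi\iota c.$$

Each $e+\pi\iota e$ is a cycle of diameter at most $17r$. If $c$ does not wind, $\iota c$ is a sum of plaquettes of $R$. The image of a plaquette under $\pi$ is a cycle of diameter at most $9r$. ∎

## Appendix B: Relaxation of the seeds

A *variable* is a pair consisting of a line and a site on it. Put $R=A^{-2\ell}$. For each run of $m$ consecutive sites of a line, call its intersection $I$ with $R$ a *segment*, counted with multiplicity. Every variable in $R$ lies in $m$ segments. Let $E_I$ be the conditional average over $I$ under $\nu_{\cal K}$.

**One line.** First drop R2. The seed positions in $I$ are then uniform subject to R1, and ranks and frames are independent and uniform. This law depends only on the variables of the same line within $2r$ of $I$. We claim that any two such laws can be coupled with at most $m_0=(r+1)^{10}$ expected disagreements.

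Let $N(n)$ count the ordered ways of writing $n$ as a sum of integers in $[r,2r]$. For $j\ge r$ we have $N(j)\ge1$ and $N(n+j)\ge N(n)$. For $n>8r$ and $0\le i\le3r$, removing the first four summands gives

$$N(n)\le(r+1)^4\max_{4r\le j\le8r}N(n-j)\le(r+1)^4N(n-i). \tag{B1}$$

The claim is trivial for $|I|<5r$. Otherwise let $I=\{1,\dots,|I|\}$ and condition on its first and last seeds. They lie within $2r$ of the ends, and any two such positions can be joined subject to R1.

Suppose the two laws have the same last seed $y$. Given a seed at $z<y-8r$, there is a seed at $z+i$, $r\le i\le3r$, with probability

$$N(i)N(y-z-i)/N(y-z)\ge(r+1)^{-4}.$$

Generate the two sequences independently from the left, and inspect the checkpoints $t_j=1+3rj$. The first seed at or beyond $t_j$ lies between $r$ and $3r$ before $t_{j+1}$. As long as $t_j\le y-10r$, both sequences therefore hit $t_{j+1}$ with conditional probability at least $(r+1)^{-8}$. Once they do, continue them identically.

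The expected number of disagreements is at most $3r(r+1)^8+11r$. Changing the two ends one after the other doubles this bound, which remains below $m_0$.

**The ranks.** Restoring R2 conditions this law on an event of probability at least $1-mn_1/q$, because at most $n_1$ variables lie within $20r$ of a given one. Two true conditional laws on $I$ can thus be coupled with expected number of disagreements at most

$$m_0\,\mathbf 1_1+(2m^2n_1/q)\,\mathbf 1_2. \tag{B2}$$

Here $\mathbf 1_1$ indicates a disagreement outside $I$, on its line and within $2r$ of it. Similarly $\mathbf 1_2$ indicates any disagreement outside $I$ within $20r$ of it.

A variable in $R$ triggers $\mathbf 1_1$ for at most $4r$ segments and $\mathbf 1_2$ for at most $mn_1$ segments. By Eq. (4.1) its total contribution is at most

$$4rm_0+2m^3n_1^2/q=m/2. \tag{B3}$$

**The gap.** Resample every segment at rate 1, in two copies coupled in this way. Each disagreement is erased at rate $m$ and creates new ones at rate at most $m/2$. For equal boundary values, the expected number of disagreements therefore decays at least as fast as $e^{-mt/2}$.

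If $F$ is a nonconstant eigenfunction of $\sum_I(1-E_I)$ with eigenvalue $\theta$, then $e^{-\theta t}|F(s)-F(s')|\le\text{const}\cdot e^{-mt/2}$ for all seed configurations $s,s'$. Hence $\theta\ge m/2$.

Each segment lies in $B^{-2\ell}$ for some $B\subset A$, and then $1-E_I\le1-E_B$. A given $B^{-2\ell}$ contains at most $dm(2\ell+1)^d$ segments. Thus

$$\sum_{B\subset A}(1-E_B)\ge\frac{m/2}{dm(2\ell+1)^d}=\gamma \tag{B4}$$

on functions of the seeds with zero mean.

**Boundary values.** For two classes on a box, start the copies in $\nu_{\cal K}$ and $\nu_{{\cal K}'}$. Fix a variable $v_0$, and weight a disagreement at $v\in R$ by $e^{-|v-v_0|/\xi_0}$, where $e^{(m+20r)/\xi_0}=3/2$. A new disagreement lies within $m+20r$ of its cause. By Eq. (B3), the expected total weight ${\cal D}$ obeys

$$\dot{\cal D}\le-\frac m4{\cal D}+C\sum_{v\notin R}e^{-|v-v_0|/\xi_0}.$$

The coupling does not depend on $v_0$, and each copy stays in its own law. Letting $t\to\infty$ and summing over the variables $v_0$ in $S^{+2\ell}$ gives, with $\xi=2\xi_0$,

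$$|\nu_{\cal K}(\bar F)-\nu_{{\cal K}'}(\bar F)|\le C'\,\|O\|\,|S^{+2\ell}|\;e^{-\operatorname{dist}(S^{+2\ell},R^c)/\xi}. \tag{B5}$$
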